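# Statistical Indistinguishability Breaks Down Exactly at Yang–Lee Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narita and Miyahara proposed to identify phase transitions by testing two Gibbs distributions whose parameters approach each other. We extend their test and prove that the extension is equivalent to the Yang–Lee definition of a phase transition. The parameter is shifted by $k$ small random steps, and the test must recover their parity from the configurations. The original test is the case $k=1$. For every Gibbs family with bounded observables, we determine the total variation distance in this problem up to a factor $C^k$, with $C$ an absolute constant. It follows that indistinguishability breaks down if and only if zeros of the partition function accumulate. Bounded order detects only divergent susceptibilities. When these stay bounded, the threshold order is $Nr_N^2$, where $N$ is the system size and $r_N$ is the distance to the nearest zero. The criterion singles out the two-dimensional Ising critical point and also detects mean-field, spin-glass and infinite-order transitions.

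## I. Introduction

A definition of phase transitions should not depend on guessing an order parameter. Yang and Lee gave such a definition: a transition occurs where complex zeros of the partition function approach a real parameter [1,2]. Complex parameters, however, cannot be sampled.

Narita and Miyahara recently proposed a statistical definition [3]. They ask whether a two-sample test separates $p_{\theta-\delta/2}$ from $p_{\theta+\delta/2}$ when $\delta\propto N^{-x}$, and they suggest $x>1/2$. Their evidence is a simulation of the Ising model, and they leave the mathematical analysis open. Related work connects nearby distributions to the Fisher information [4–6], compares them through kernel distances [7], or finds testing rates in Ising models [8]. To our knowledge, no criterion of this kind has been proved equivalent to a standard definition of phase transitions.

In this study we prove such an equivalence, for a test of adjustable order $k$. Theorem 1 gives matching upper and lower bounds on its signal at every order and system size. Theorem 2 shows that the test detects exactly the Yang–Lee points and identifies the order that is needed. It also shows that the two-point test misses every transition with bounded specific heat.

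Several ingredients have precedents. Moment-matched mixtures are a standard device in statistics [9], and Taylor expansion in a zero-free disc underlies Barvinok's method [10]. Complex analysis has been used to separate mixtures in particular families [11]. That the nearest singularity governs polynomial approximation goes back to Bernstein. The closest physical work is the cumulant method, which extracts the nearest zero of a fixed finite system from cumulants of high order [12,13]. Our contribution is a two-sided bound on distinguishability that is uniform in the model, the size and the order, and the equivalence that follows from it.

## II. Phase transitions of Gibbs families

We consider distributions
$$
p_\theta(d\sigma)=\frac{e^{\theta\cdot O(\sigma)}}{Z_N(\theta)}\,\mu_N(d\sigma),\qquad \theta\in\mathbb R^M,\quad |O(\sigma)|\le N. \tag{1}
$$
The finite measure $\mu_N$ contains the interactions that are not varied. A bound $|O|\le CN$ reduces to Eq. (1) by rescaling $\theta$. We assume neither locality nor translation invariance.

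Let $r_N(\theta)$ be the distance from $\theta$ to the zeros of $Z_N$ in $\mathbb C^M$. We call $\theta$ a *Yang–Lee point* if $r_N(\theta)\to0$. We also define
$$
c_N(\theta)=\frac1N\max_{|v|=1}\operatorname{Var}_\theta(v\cdot O).
$$
We call $c_N$ the specific heat, although for a field it is the susceptibility.

We will repeatedly use the Borel–Carathéodory inequality. If $u(z)=\sum_{j\ge1}u_jz^j$ is holomorphic and $\operatorname{Re}u\le B$ in $|z|<\rho$, then
$$
|u_j|\le 2B\rho^{-j}. \tag{2}
$$

Every point at which the limiting free energy exists locally but is not analytic is a Yang–Lee point [1]. Indeed, suppose that a fixed ball about $\theta$ is zero-free for infinitely many $N$. By Eq. (2), the functions $N^{-1}\log[Z_N(\cdot)/Z_N(\theta)]$ are uniformly bounded on the ball of half the radius. Montel's theorem then makes their limit analytic.

## III. Two-sample test

Given $n$ independent samples from each of $F$ and $G$, we test
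$$
H_0: F=G\quad\text{vs.}\quad H_1:F\ne G .
$$
Let $\|\cdot\|$ be the $L^1$ norm and let $S=\frac12\|F-G\|$. Let $n_\alpha$ be the least sample size at which some test has level $\alpha$ under $H_0$ and power at least $1-\alpha$ against this pair. Then
$$
\frac{1-2\alpha}{S}\le n_\alpha\le\left\lceil\frac{2}{\alpha S^2}\right\rceil. \tag{3}
$$
The lower bound holds because replacing $G$ by $F$ changes the rejection probability by at most $nS$. For the upper bound, take an event whose probabilities differ by $S$, reject when its two frequencies differ by more than $S/2$, and apply Chebyshev's inequality.

For the pair $p_{\theta\pm\delta/2}$, the Bhattacharyya distance is
$$
-\log\!\int\!\sqrt{p_{\theta-\delta/2}\,p_{\theta+\delta/2}}=\tfrac18\operatorname{Var}_{\tilde\theta}(\delta\cdot O)
$$
for some $\tilde\theta$ between the two parameters. The optimal errors tend to zero exactly when $n$ times this distance diverges.

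Suppose that $M=1$ and that $c_N$ stays between two positive constants on an interval. The condition then reads $nN\delta^2\to\infty$ at every interior point, critical or not. Changing $n$ or $\delta$ therefore cannot make this criterion select a transition there. We change the pair of distributions instead.

## IV. General framework for the parity test

Let $\epsilon_1,\dots,\epsilon_k$ be independent fair signs. Draw a configuration at the parameter
$$
\theta+\frac{\delta}{2}(\epsilon_1+\dots+\epsilon_k).
$$
Let $P^\pm$ be its law conditioned on $\prod_i\epsilon_i=\pm1$, with fresh signs for each sample. For $k=1$, we have $P^\pm=p_{\theta\pm\delta/2}$.

In general, $P^+-P^-$ is $2^{1-k}$ times the $k$th central difference of $p_\theta$. The signal is thus
$$
S_k(\theta,\delta):=\tfrac12\|P^+-P^-\|
=2^{-k}\Big\|\sum_{j=0}^k(-1)^j\binom kj p_{\theta+(j-k/2)\delta}\Big\|. \tag{4}
$$
The parameters fill a window of width $w=k|\delta|$ in the direction $v=\delta/|\delta|$. The two mixing laws have the same moments of every order below $k$.

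Fix $N$, $\theta$ and $v$, and put
$$
h=v\cdot O-\langle v\cdot O\rangle_\theta,\qquad \zeta(z)=\langle e^{zh}\rangle_\theta .
$$
We may assume $h\not\equiv0$, since otherwise $S_k=0$. For complex $z$, we have $p_{\theta+zv}=e^{zh}p_\theta/\zeta(z)$. For real $t$, the convex function $\log\zeta(t)\ge0$ is the Kullback–Leibler divergence $\mathrm{KL}(p_\theta\|p_{\theta+tv})$. With $D(\rho)=\max_\pm\log\zeta(\pm\rho)$,
$$
|\zeta(z)|\le\|e^{zh}p_\theta\|=\zeta(\operatorname{Re}z)\le e^{D(|z|)}. \tag{5}
$$

Let $r$ be the smallest modulus of a zero of $\zeta$, and define $R_k$ by $D(R_k)=k$. The resolution at order $k$ turns out to be
$$
\rho_k=\min\{r,R_k\}.
$$

**Theorem 1.** *The following hold for every family (1), every $k\ge1$ and every $\delta\neq0$.*

*(i) We have*
$$
S_k(\theta,\delta)\le(41\,w/\rho_k)^k .
$$
*The same bound holds for any two mixtures of $p_{\theta+tv}$, $|t|\le w/2$, whose mixing laws have equal moments of all orders below $k$.*

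*(ii) There is a real $t$ with $|t|\le2000\max\{w,\rho_k\}$ such that*
$$
S_k(\theta+tv,\delta)\ge\big(10^{-6}\min\{1,w/\rho_k\}\big)^k .
$$

At low order the resolution is typically the information radius $R_k$. As $k$ grows, it saturates at the distance to the nearest zero. The constants are not optimized.

The proof uses an interpolation estimate. We write $\Delta g(j)=g(j+1)-g(j)$.

**Lemma 1.** *Let $g$ map the nonnegative integers into a complex Banach space. Let $P$ be the polynomial of degree less than $k$ that equals $g$ at $0,\dots,k-1$. For complex $s$ and integers $y\ge k$,*
$$
\|P(s)\|\le\big[2e(1+|s|/k)\big]^k\max_{j<k}\|g(j)\|, \tag{6}
$$
$$
\|g(y)-P(y)\|\le(2ey/k)^k\max_{j\le y-k}2^{-k}\|\Delta^kg(j)\|. \tag{7}
$$

*Proof.* Newton's formula is $P(s)=\sum_{i<k}\binom si\Delta^ig(0)$. We have $\|\Delta^ig(0)\|\le2^i\max_{j<k}\|g(j)\|$ and $|\binom si|\le(|s|+k)^i/i!$. Equation (6) follows from $\sum_{i<k}(bk)^i/i!\le(be)^k$, valid for $b\ge1$.

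Summing $k$ times gives the remainder
$$
g(y)-P(y)=\sum_{j=0}^{y-k}\binom{y-1-j}{k-1}\Delta^kg(j).
$$
Its coefficients add up to $\binom yk\le(ey/k)^k$, which proves Eq. (7). ∎

*Proof of Theorem 1(i).* We may assume $w\le\rho_k/2$. In $|z|<\rho_k$, the function $\log\zeta$ is holomorphic with real part at most $k$. Equation (2) gives $|\log\zeta|\le2k$ on $|z|\le\rho_k/2$, so $\|p_{\theta+zv}\|\le e^{3k}$ there.

Write $p_{\theta+zv}=\sum_ja_jz^j$. Cauchy's estimate gives $\|a_j\|\le e^{3k}(2/\rho_k)^j$. The $j$th moments of the mixing laws agree for $j<k$, and otherwise differ by at most $2(w/2)^j$. The total variation distance is therefore at most
$$
e^{3k}\sum_{j\ge k}(w/\rho_k)^j\le2e^{3k}(w/\rho_k)^k\le(41\,w/\rho_k)^k. \qquad\blacksquare
$$

*Proof of Theorem 1(ii).* First suppose $w\ge\rho_k$. Measure the parameter in units of $|\delta|$, that is, replace $h$ by $|\delta|h$. Then $w=k$. Put $q_s=p_{\theta+s\delta}$, and let $S_*$ be the largest value of $2^{-k}\|\Delta^kq_j\|$ over integers $j$ with $[j,j+k]\subset[-801k,801k]$. Each of these values is a signal (4). We show that
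$$
S_*\ge324000^{-k}. \tag{8}
$$

*Case 1: $D(40k)\le k$.* Here $R_k\ge40k>\rho_k$, so $\rho_k=r$. Hence $\zeta$ has a zero $s_0$ with $|s_0|\le k$. The idea is that a very small signal would make $q_s$ nearly polynomial, which is incompatible with a vanishing denominator at $s_0$.

Let $P$ interpolate $q$ at $0,\dots,k-1$. Put $K=3k+1$, and let $I$ be the polynomial of degree less than $K$ that interpolates $q-P$ at $0,\dots,3k$. By Eq. (7), $\|q_j-P(j)\|\le(6e)^kS_*$ at these nodes. On the circle $|s|=40k$, Eq. (6) gives
$$
\|P(s)\|\le(82e)^k,\qquad \|I(s)\|\le78^K(6e)^kS_* .
$$

The $L^1$-valued entire function
$$
\Phi(s)=\zeta(s)\,[P(s)+I(s)]-e^{sh}p_\theta
$$
vanishes at all $K$ nodes. At the zero of $\zeta$, we have $\|\Phi(s_0)\|=\zeta(\operatorname{Re}s_0)\ge1$. On the circle, Eq. (5) gives $\|\Phi\|\le e^k(\|P\|+\|I\|+1)$.

Apply the maximum principle to $\Phi(s)/\prod_{j=0}^{3k}(s-j)$. Since $|s_0-j|\le4k$, while $|s-j|\ge37k$ on the circle,
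$$
1\le\Big(\frac4{37}\Big)^{K}e^k\big[2(82e)^k+78^K(6e)^kS_*\big]
\le\frac14+9\cdot27000^k\,S_* .
$$
The last step uses $82e^2(4/37)^3<1$ and $6e^2(312/37)^3<27000$. Thus $S_*\ge27000^{-k}/12$, which implies Eq. (8).

*Case 2: $D(40k)>k$.* After reversing $\delta$ if necessary, $\log\zeta(40k)>k$. Convexity gives $\log\zeta(80k)>2k$. For the event $E=\{h>1/80\}$,
$$
q_s(E)\le e^{s/80}\quad(s\le0),\qquad
q_{80k}(E^c)\le\frac{e^k}{\zeta(80k)}\le e^{-k}.
$$

Apply Lemma 1 to $g(j)=q_{j-801k}(E)$ with $y=881k$. Since $g(j)\le e^{-10k}$ for $j<k$, Eq. (6) gives
$$
|P(y)|\le(1764\,e^{-9})^k<\tfrac14 .
$$
But $g(y)>1/2$. Equation (7) therefore gives $1/4\le(1762e)^kS_*$, which also implies Eq. (8).

This proves (ii) for $w\ge\rho_k$. If $w<\rho_k$, let $m=\lceil\rho_k/w\rceil\le2\rho_k/w$ and apply Eq. (8) with step $m\delta$. A $k$th difference with step $m\delta$ is a sum of $m^k$ shifted $k$th differences with step $\delta$. One of these has signal at least $(324000\,m)^{-k}\ge(10^{-6}w/\rho_k)^k$. Its center lies within $801mw\le1602\rho_k$ of $\theta$. ∎

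## V. Proposed framework

We now pass to the thermodynamic limit.

**Definition 1.** A *schedule* at $\theta$ is a sequence $(\theta_N,\delta_N,k_N)$ such that
$$
\theta_N\to\theta,\qquad k_N|\delta_N|\to0,\qquad Nk_N|\delta_N|^2\to0. \tag{9}
$$
Indistinguishability *breaks down* along the schedule if, for every $\alpha>0$, there is a constant $C$ such that $n_\alpha(P^+,P^-)\le C^{k_N}$ for all large $N$.

The last condition in Eq. (9) says that the typical total perturbation is $o(N^{-1/2})$. For $k_N=1$ and a power law, it is the condition $x>1/2$ of Ref. [3], and the sample size is bounded. We let the center move to accommodate the finite-size shift of the transition, as in a temperature scan. By Eq. (3), breakdown is equivalent to
$$
\liminf_{N\to\infty}S_{k_N}(\theta_N,\delta_N)^{1/k_N}>0 .
$$

**Theorem 2.** *Consider any sequence of families (1).*

*(a) Indistinguishability breaks down along some schedule at $\theta$ if and only if $\theta$ is a Yang–Lee point. At such a point, any orders with $k_N/[Nr_N(\theta)^2]\to\infty$ suffice.*

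*(b) Suppose that $c_N$ is uniformly bounded near $\theta$. Breakdown can be achieved with given orders $k_N$ if and only if there are $\theta_N'\to\theta$ with*
$$
r_N(\theta_N')\to0,\qquad \frac{k_N}{Nr_N(\theta_N')^2}\to\infty. \tag{10}
$$

*(c) Breakdown can be achieved with bounded orders if and only if $c_N(\theta_N')\to\infty$ for some $\theta_N'\to\theta$. In that case order one suffices.*

*Proof.* We first show that Eq. (10) gives breakdown in any model. Let $x+iy$ be a zero of $Z_N$ nearest to $\theta_N'$, with $x,y\in\mathbb R^M$. Then $y\ne0$, because $Z_N$ is positive at real parameters.

Put $v=y/|y|$, $w=r_N(\theta_N')$ and $\delta_N=wv/k_N$. At the base point $x$ and in the direction $v$, we have $\rho_{k_N}\le|y|\le w$. Theorem 1(ii) gives a center within $2001w$ of $\theta_N'$ with signal at least $10^{-6k_N}$. Equation (9) holds because $w\to0$ and $Nw^2/k_N\to0$. This proves sufficiency in (a) and (b).

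For necessity in (a), suppose that $r_N(\theta)\ge2r_0>0$ along a subsequence, and take any schedule. For large $N$ in the subsequence, $\log[Z_N(\theta_N+zv)/Z_N(\theta_N)]$ is holomorphic in $|z|<r_0$, with real part at most $Nr_0$. Summing Eq. (2) over $j\ge2$ gives $D(\rho)\le4N\rho^2/r_0$ for $\rho\le r_0/2$. Hence
$$
\rho_k\ge\min\Big\{\frac{r_0}2,\sqrt{\frac{kr_0}{4N}}\Big\}.
$$
Theorem 1(i) now yields, along the subsequence,
$$
S_k^{1/k}\le41\max\Big\{\frac{2k|\delta|}{r_0},\sqrt{\frac{4Nk|\delta|^2}{r_0}}\Big\}\longrightarrow0 .
$$

For necessity in (b), let $c_N\le A$ near $\theta$. About the center $\theta_N$, we have $D(\rho)\le AN\rho^2/2$ for all $\rho$ below a fixed radius. Thus $w/R_k\to0$ along every schedule. By Theorem 1(i), breakdown requires $\rho_k=O(w)$, so eventually $\rho_k=r$. Therefore $r_N(\theta_N)=O(w)$, and Eq. (9) gives Eq. (10) with $\theta_N'=\theta_N$.

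For (c), we have $\|\partial_tp_{\theta+tv}\|\le\sqrt{Nc_N(\theta+tv)}$. Writing the $k$th difference in terms of first differences gives
$$
S_k\le\tfrac12|\delta|\max\sqrt{Nc_N}, \tag{11}
$$
where the maximum is over the window. Breakdown at bounded order keeps $S_k$ away from zero. Since $N|\delta|^2\to0$, it forces $\max c_N\to\infty$.

Conversely, suppose $c_N(\theta_N')\to\infty$, and take the maximizing direction $v$ at $\theta_N'$. Equation (2) for $\log\zeta$ with $j=2$ gives $Nc_N\le4/\rho_1^2$. The step $\delta_N=2v/\sqrt{Nc_N}$ thus satisfies $|\delta_N|\ge\rho_1$ and $N|\delta_N|^2\to0$. Theorem 1(ii) with $k=1$ gives breakdown. ∎

For $M=1$, the step and the order can be fixed in advance. Take $\delta_N=1/N$ and any $k_N=o(N)$, and scan the center. By Theorem 1(ii), this detects every point with $r_N=O(k_N/N)$. By Theorem 2(a), it detects only Yang–Lee points.

We next show that the test need not know the Hamiltonian. We use the run test of Ref. [14], as Ref. [3] does.

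Map each configuration to a feature in a metric space of $J$ points, such that the feature determines $O$. Order the $2n$ pooled samples along a shortest path, chosen without reference to their labels. Keep equal features consecutive, which the triangle inequality permits, and order them randomly. Let $T$ be the number of runs of equal labels.

**Proposition 1.** *The test that rejects when $T\le n+1-\sqrt{n/(2\alpha)}$ has level $\alpha$. Its power against $(P^+,P^-)$ is at least $1-\alpha$ whenever*
$$
nS_k^2\ge J+3\sqrt{n/\alpha}.
$$

*Proof.* Under $H_0$, the labels are uniformly arranged, so $\mathbb ET=n+1$ and $\operatorname{Var}T\le n/2$. Chebyshev's inequality gives the level.

Under the alternative, $T\le J+W$, where $W$ counts label changes inside blocks of equal features. A block with $a$ and $b$ labels of the two kinds has $2ab/(a+b)$ changes on average. This function is concave. Let $P_f^\pm$ be the feature probabilities. Jensen's inequality gives
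$$
\frac{\mathbb EW}{n}\le\sum_f\frac{2P_f^+P_f^-}{P_f^++P_f^-}
=1-\frac12\sum_f\frac{(P_f^+-P_f^-)^2}{P_f^++P_f^-}\le1-S_k^2 ,
$$
where the sum is the affinity familiar from Ref. [15]. The last step uses the Cauchy–Schwarz inequality and the sufficiency of $O$, which gives $\sum_f|P_f^+-P_f^-|=2S_k$.

Generate the order within blocks by independent uniform marks. Resampling one observation and its mark changes $W$ by at most 2, so the Efron–Stein inequality gives $\operatorname{Var}W\le4n$. Chebyshev's inequality completes the proof. ∎

The run test thus realizes breakdown with $C^k$ samples whenever $k\ge\log J$. For finite spins and finite-range translation-invariant interactions, the counts of local patterns give $\log J=O(\log N)$. For arbitrary interactions, one may use raw configurations, the Hamming distance and $k=N$.

Finally, no other procedure can substantially reduce the sample size in the worst case.

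**Proposition 2.** *Let $a_N\to\infty$ with $a_N=o(N)$. There are two families with $c_N\le2$ whose total variation distance is at most $e^{-a_N}$ at every real $\theta$. The first has $r_N(0)=\pi/2$. The second has $Nr_N(0)^2\le(2+o(1))a_N$.*

*Proof.* For the first family, take $N$ free spins with $O=\sum_i\sigma_i$ and $Z_N=\cosh^N\theta$. For the second, add one state with $O=0$ and weight $e^{-a_N}$. This state has probability at most $e^{-a_N}$, which bounds the distance.

The new partition function vanishes when $\cosh\theta=e^{(-a_N+i\pi)/N}$. This equation has a solution with $|\theta|^2\sim2a_N/N$. With $u=\tanh^2\theta$, the variance is at most $N+N^2u(1-u)^{N/2}\le2N$. ∎

Any procedure that recognizes Yang–Lee points must distinguish these two families. It therefore needs at least of order $e^{a_N}$ samples, even if it chooses its real parameters adaptively. Theorem 2(a) uses at most $e^{\lambda_Na_N}$ samples for the second family, for any $\lambda_N\to\infty$.

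## VI. Applications

**Two-dimensional Ising model.** Take the $L\times L$ torus at zero field, with $N=L^2$ and $\theta=\beta>0$. Onsager's free energy is not analytic at $\beta_{\rm c}$ [16], so $\beta_{\rm c}$ is a Yang–Lee point.

Kaufman's formula [17] expresses $2Z_N/(2\sinh2\beta)^{N/2}$ as a sum of four products. Each has $L$ factors $2\cosh(L\gamma/2)$ or $2\sinh(L\gamma/2)$, taken at equally spaced momenta $q$, where
$$
\cosh\gamma(q)=\sinh2\beta+\frac1{\sinh2\beta}-\cos q .
$$
One factor changes sign at $\beta_{\rm c}$. In a small complex neighborhood of any $\beta_0\ne\beta_{\rm c}$, the function $\gamma$ is periodic and analytic in $q$, with real part bounded below by a positive constant. Each product is then
$$
\pm\exp\Big[\frac N{4\pi}\int_0^{2\pi}\gamma\,dq\Big]\big(1+O(e^{-cL})\big),
$$
and at most one has the minus sign. The neighborhood is therefore zero-free for large $L$. By Theorem 2(a), indistinguishability breaks down at $\beta_{\rm c}$ and at no other temperature.

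The maximum of the specific heat is of order $\log N$ [18], so order one suffices here. For a power law with $x>1/2$, however, Eq. (11) gives
$$
S_1=O\big(N^{1/2-x}\sqrt{\log N}\big)\to0,
$$
even at $\beta_{\rm c}$. At fixed sample size, the dip reported for $x=0.60$ in Ref. [3] cannot persist as $N\to\infty$.

**Curie–Weiss model.** Let $O=(\sum_i\sigma_i)^2/(2N)$, with uniform $\mu_N$ and $\theta=\beta$. We show that every bounded order misses the transition at $\beta=1$, while any diverging order detects it.

The Hubbard–Stratonovich transformation gives
$$
Z_N=\sqrt{\frac N{2\pi\beta}}\int_0^\infty y^{-1/2}e^{-NV(y)}dy,\qquad
V(y)=\frac y{2\beta}-\log\cosh\sqrt y .
$$
Regard the normalized integrand as the law of $y$. Differentiating twice gives
$$
\operatorname{Var}O\le\frac1{2\beta^2}+\frac{N^2\operatorname{Var}y}{4\beta^4}.
$$

The function $V''$ is positive, continuous and bounded on $[0,\infty)$. For $1\le\beta\le3/2$, the minimum $y_*$ of $V$ is stationary and lies in a bounded range. Hence
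$$
c\min\{u^2,|u|\}\le V(y_*+u)-V(y_*)\le Cu^2 .
$$
Put $b=(y_*+N^{-1/2})^{-1/2}$. The integral of $y^{-1/2}e^{-N[V-V(y_*)]}$ is at least $cbN^{-1/2}$. With the extra factor $(y-y_*)^2$, it is at most $CbN^{-3/2}$, as one sees by splitting the integral at $y_*/2$. Thus $\operatorname{Var}y\le C/N$.

For $\beta<1$, the average $\langle y^2\rangle$ is at most its value at $\beta=1$, where $y_*=0$. So $c_N$ is bounded on $[1/2,3/2]$, and Theorem 2(c) excludes bounded order.

At $\beta=1$, the variable $\xi=\sqrt N\,y$ converges, with all moments, to the density proportional to $\xi^{-1/2}e^{-\xi^2/12}$. Integration by parts gives $\langle\xi^2\rangle=3$ and $\langle\xi^3\rangle=9\langle\xi\rangle$. The limiting third cumulant is therefore $2\langle\xi\rangle^3>0$. A third derivative of $\log Z_N$ gives
$$
\kappa_3(O)=\tfrac18N^3\kappa_3(y)+O(N)\ge cN^{3/2}.
$$
On the other hand, Eq. (2) with $\rho=\min\{r_N(1),1/2\}$ gives $\kappa_3(O)\le CN/\rho$. Hence $r_N(1)=O(N^{-1/2})$, in agreement with Ref. [19].

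By Theorem 2(a), any $k_N\to\infty$ gives breakdown. The sample size may thus grow arbitrarily slowly.

**Spin-glass and infinite-order transitions.** In the zero-field Gaussian Sherrington–Kirkpatrick model, almost surely the energy is $O(N)$ and $N^{-1}\log Z_N$ converges [20]. The limit equals $\log2+\beta^2/4$ for $\beta\le1$ [21] and is strictly smaller for $\beta>1$ [22]. It is therefore not analytic at $\beta=1$.

The six-vertex model with weights $(1,1,c)$ has an essential singularity in its free energy at $c=2$ [23,24]. This is an infinite-order transition of Kosterlitz–Thouless type.

By Sec. II and Theorem 2(a), the parity test detects both transitions by varying only the temperature. It needs neither the replica overlap nor the height function.

## VII. Advantages and limitations of our method

The main advantage is that the criterion is exact. It misses no Yang–Lee point and selects no other point, whatever the symmetry or order of the transition. Theorem 1(i) also shows that no other choice of moment-matched mixtures improves the resolution by more than a constant factor.

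The required order measures how weak a transition is. Suppose, for example, that $c_N$ is bounded and that the zeros obey the finite-size scaling law $r_N\asymp N^{-1/(2-\alpha_{\rm c})}$, with specific-heat exponent $\alpha_{\rm c}<0$ [25]. Under this assumption, Theorem 2(b) places the threshold at $k\asymp N^{|\alpha_{\rm c}|/(2+|\alpha_{\rm c}|)}$.

There are two limitations. First, the sample size is exponential in the order and our constants are large, so the results do not provide a fast algorithm for weak transitions. Proposition 2 shows that an exponential cost is unavoidable in general.

Second, the equivalence concerns Yang–Lee points. These include all singularities of the free energy, but they can include other points. The second family in Proposition 2 is an example, since its limiting free energy is analytic.

## VIII. Conclusions

We have determined, up to a factor exponential in $k$, how well Gibbs configurations reveal the parity of $k$ small perturbations. The answer depends only on an information radius and the distance to the nearest zero of the partition function. At bounded order, indistinguishability breaks down exactly where a susceptibility diverges. When the order may grow, it breaks down exactly at the Yang–Lee points. The Yang–Lee definition of a phase transition is thus equivalent to a statement about two-sample tests at real parameters.

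## Data availability

All results are analytical, and no data were generated.
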